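\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,float,amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rs}{\rho_{\star}}
\allowdisplaybreaks

\title{The Optimal Single-Pass Ratio for Constrained $k$-Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
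We determine the best approximation ratio achievable in one pass for $k$-submodular maximization with a budget for each part. It is $\rs=1/(d+2)\approx0.3178$, where $d$ is the positive root of $e^d=d+2$. For monotone objectives, the previous guarantee was $1/4$, and it approached $\rs$ only as the smallest budget grew. We give a randomized polynomial-time streaming algorithm with ratio $\rs-\epsilon$ for all budgets, in space linear in the total budget. With exhaustive search over the stored items, the same ratio holds for non-monotone objectives, where the previous guarantee was at most $0.1589$. We then show that no semi-streaming algorithm, and no online algorithm with free disposal, beats $\rs$, however large the budgets are. The hard instances are coverage problems under a partition matroid, so this also proves the conjecture of Hajiaghayi, Mittal and Monemizadeh that $\rs$ is the single-pass threshold for matroid constraints.
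\end{abstract}

\section{Introduction}

A $k$-submodular function assigns a value, with diminishing returns, to each way of distributing items among $k$ parts. We study its maximization when part $a$ may receive at most $n_a$ items. The parts can be advertisers who have each bought a number of impressions, topics in an influence campaign, or types of sensors \citep{ohsaka15}. In such applications the items are often too many to store, and the algorithm sees each of them once.

Throughout, $d\approx1.1462$ is the positive root of $e^d=d+2$, and
\[
\rs=\frac1{d+2}=e^{-d}=\frac{1-e^{-d}}{1+d}\approx0.31784.
\]
\citet{spaeh23} gave a single-pass algorithm for monotone objectives whose guarantee is $1/4$ if some budget equals $1$, and tends to $\rs$ as the smallest budget grows. For non-monotone objectives they obtain half of this when no part has more than half of the total budget, and less otherwise. It is natural to ask whether small budgets force a worse ratio, whether non-monotone objectives do, and whether $\rs$ can be beaten. In the streaming model, the answer to all three questions is no.

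\subsection{Our Contributions and Techniques}

\begin{table}[t]
\centering\scriptsize
\caption{\label{tb:alg}Single-pass algorithms. Here $n=\min_an_a$ and $r=\sum_an_a$. The earlier algorithms are also deterministic and online. The entry marked $\dagger$ assumes $\max_an_a\le r/2$.}
\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
Objective & Reference & Approx. & Time & Stored items\\\hline
monotone & \citet{ene22} & $1/4$; $0.2953$ as $n\to\infty$ & polynomial & $O(r)$\\
 & \citet{spaeh23} & $1/4$; $\rs$ as $n\to\infty$ & polynomial & $O(r)$\\
 & \textbf{Theorem \ref{thm:mon}} & $\rs-\epsilon$ for all budgets & polynomial & $O_\epsilon(r)$\\\hline
general & \citet{spaeh23}$^\dagger$ & $1/8$; $0.1589$ as $n\to\infty$ & polynomial & $O(r)$\\
 & \textbf{Theorem \ref{thm:gen}} & $\rs-\epsilon$ for all budgets & exponential in $r$ & $O_\epsilon(r)$\\\hline
\end{tabular}
\end{table}

\begin{table}[t]
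\centering\scriptsize
\caption{\label{tb:hard}Upper bounds on the ratio. All of them hold for monotone submodular objectives under a partition matroid.}
\medskip
\begin{tabular}{|c|c|c|}
\hline
Setting & Reference & No ratio above\\\hline
streaming & \citet{feldman23} & $1/2$\\
 & \citet{hmm26} & $0.31857$\\
 & \textbf{Theorem \ref{thm:hard}} & $\rs$\\\hline
online, unbounded memory & \citet{buchbinder19} & $1/2$\\
 & \citet{chan17} & $0.382$ (deterministic algorithms)\\
 & \textbf{Theorem \ref{thm:hard}} & $\rs$\\\hline
\end{tabular}
\end{table}

For monotone objectives, we remove the dependence on the budgets (Table \ref{tb:alg}). Our algorithm maintains a random solution in which each accepted item appears only with a small probability. An optimal item that was rejected is paid for by a threshold. An optimal item that was accepted, possibly into the wrong part, is typically still in memory at the end, and a greedy step recovers enough of its value.

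The small probabilities also make monotonicity unnecessary during the pass. Replacing the greedy step by exhaustive search gives $\rs-\epsilon$ for general objectives, and for non-monotone submodular maximization under a partition matroid.

Finally, we prove a matching bound (Table \ref{tb:hard}). \citet{hmm26} reached $0.31857$ with a numerically optimized family of instances and conjectured that $\rs$ is tight. We use their framework, and replace the numerical design by an explicit random rule that satisfies an exact identity. The bound holds for every common value of the budgets, and for online algorithms with unbounded memory. Hence the limiting guarantee of \citet{spaeh23} is optimal in both models.

\subsection{Additional Related Work}

\paragraph{Matroids}
For monotone submodular objectives, the ratio $\rs$ was obtained by \citet{chan17} online for partition matroids, and by \citet{feldman22} in a stream for all matroids. Theorem \ref{thm:hard} shows that both results are optimal. For non-monotone objectives, \citet{feldman22} achieve $0.1921$ in polynomial time. These algorithms do not apply to our problem, which has a constraint on each item as well as on each part.

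\paragraph{Sparse samples and post-processing}
\citet{alaluf22} store several disjoint solutions and search their union, which gives the optimal ratio $1/2-\epsilon$ for non-monotone objectives under one cardinality constraint. For submodular matching, \citet{hmy26} measure marginal gains against a sparse sample of the stored edges and optimize over these edges after the pass. They obtain $1/4.525$, improving on \citet{levin21}. Our algorithm builds on both ideas.

\section{Preliminaries}

\paragraph{$k$-Submodular functions}
We write an allocation $\X$ as a set of pairs $(t,a)\in V\times[k]$ in which each item $t$ occurs at most once, and $\supp(\X)$ for its set of items. Let $\X\sqcap\Y=\X\cap\Y$, and let $\X\sqcup\Y$ be $\X\cup\Y$ without the items on which $\X$ and $\Y$ name different parts. A function $f$ on allocations is $k$-submodular if $f(\X)+f(\Y)\ge f(\X\sqcap\Y)+f(\X\sqcup\Y)$. It is monotone if $f(\X)\le f(\Y)$ whenever $\X\subseteq\Y$.

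For disjoint supports, let $f(\Y\mid\X)=f(\X\cup\Y)-f(\X)$ and $\Delta_{t,a}f(\X)=f(\{(t,a)\}\mid\X)$. By \citet{ward16}, $f$ is $k$-submodular if and only if both of the following hold:
\begin{itemize}
\item \emph{orthant submodularity:} $\Delta_{t,a}f(\X)\ge\Delta_{t,a}f(\Y)$ for $\X\subseteq\Y$ and $t\notin\supp(\Y)$;
\item \emph{pairwise monotonicity:} $\Delta_{t,a}f(\X)+\Delta_{t,b}f(\X)\ge0$ for $a\ne b$ and $t\notin\supp(\X)$.
\end{itemize}

\paragraph{Problem definition}
We are given a non-negative $k$-submodular function $f$ and budgets $n_a\ge1$ with sum $r$. An allocation is feasible if it gives at most $n_a$ items to each part $a$. Let $\OPT$ be the largest value of a feasible allocation.

The items arrive in an order fixed in advance by an adversary. A streaming algorithm reads them once and must output a feasible allocation of items that arrived. An online algorithm with free disposal holds a feasible allocation at all times, and cannot recover an item that it has rejected or dropped. Guarantees are in expectation.

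Maximizing a submodular function $f_0$ under a partition matroid with parts $P_1,\dots,P_k$ corresponds to the objective
\begin{equation}\label{eq:embed}
f(\X)=f_0(\{t:(t,a)\in\X\text{ and }t\in P_a\}).
\end{equation}
This objective is orthant submodular, and it is $k$-submodular if $f_0$ is monotone.

\paragraph{Outline}
Section \ref{sec:alg} presents the algorithms and Section \ref{sec:hard} the hardness result, each with an overview of the analysis. The complete proofs are in Appendix \ref{app}.

\section{\label{sec:alg}$k$-Submodular Maximization}

\subsection{Monotone}

We split part $a$ into $n_a$ \emph{slots} and write $a(s)$ for the part of slot $s$. Each slot has a queue of accepted items, numbered in the order of acceptance. Fix an integer $L\ge2$ and let $\delta=1/L$.

The queues define a random solution $\bS$. Every slot $s$ draws an independent uniform offset $U_s\in\mathbb Z_L$ and contributes its latest item, if any, whose number is congruent to $U_s$ modulo $L$. Let $\bS^{(t)}$ be this solution after item $t$, and let $\bS^{(t)}_{-s}$ be the same solution without the item of slot $s$. The weight of item $t$ for slot $s$ is
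\[
w_{t,s}=\E_U\big[\Delta_{t,a(s)}f(\bS^{(t-1)}_{-s})\big].
\]
Algorithm \ref{alg:main} estimates the weights by sampling. It draws the offsets of its own solution only after the pass.

\begin{algorithm}
\textbf{Parameters}: $L$, $\delta=1/L$, queue length $K=L\lceil2\log_2L\rceil$

$v\gets f(\emptyset)$; $W_s\gets0$ for all slots $s$

\textbf{for} $t=1,2,\dots,|V|$:

\quad $v\gets\max\{v,\max_af(\{(t,a)\})\}$

\quad estimate $w_{t,s}$ by $\hat w_{t,s}$ for all slots $s$

\quad call $s$ \emph{eligible} if $\hat w_{t,s}>\max\{dW_s,\ \delta v/r\}$

\quad \textbf{if} some slot is eligible:

\qquad append $t$ to the queue of the eligible slot $s$ with the largest $\hat w_{t,s}$

\qquad $W_s\gets W_s+\delta\hat w_{t,s}$

\qquad evict the oldest item of $s$ if its queue has more than $K$ items

draw the offsets $U$ and form $\bS$; $\Z\gets\emptyset$; $c_s\gets0$ for all slots $s$

\textbf{for} each item $t$ of $\bS$, with slot $s$, in order of arrival:

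\quad \textbf{if} $\Delta_{t,a(s)}f(\Z)>0$: set $c_s\gets\Delta_{t,a(s)}f(\Z)$ and add $(t,a(s))$ to $\Z$

$\M\gets\emptyset$

\textbf{repeat}:

\quad among stored items $t\notin\supp(\Z\cup\M)$ and slots $s$ not used by $\M$,

\quad maximize the score $\Delta_{t,a(s)}f(\Z\cup\M)-\frac32c_s$

\quad \textbf{if} no score is positive: stop; \textbf{else} add $(t,a(s))$ to $\M$, using slot $s$

\textbf{return} $\M$ together with the pairs of $\Z$ whose slots $\M$ does not use
\caption{\label{alg:main}Monotone $k$-submodular maximization.}
\end{algorithm}

\paragraph{Intuition}
Accepting an item uses only a $\delta$ fraction of a slot, so even a budget of $1$ behaves like a budget of $L$. The drawback is that an optimal item may far exceed its threshold and still contribute almost nothing to $\bS$. The greedy step repairs this. It may move any stored item outside $\Z$ into any slot, and $c_s$ bounds the cost of giving up the current item of that slot.

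\begin{thm}\label{thm:mon}
For every $\epsilon\in(0,1/2)$, every monotone $k$-submodular function and all budgets, Algorithm \ref{alg:main} with a suitable $L=O(1/\epsilon)$ returns a feasible allocation of expected value at least $(\rs-\epsilon)\OPT$. It stores $O(r\epsilon^{-1}\log\epsilon^{-1})$ items and runs in polynomial time.
\end{thm}

\paragraph{Analysis}
Let $c(\X)$ be the total cost of the slots used by $\X$. We show (Lemma \ref{lem:opt}) that a random part $\bO'$ of the optimum, consisting of stored items outside $\Z$, satisfies
\begin{equation}\label{eq:main}
(1-O(\delta))\OPT\le\E\Big[(d+2)f(\Z)+f(\bO'\mid\Z)-\tfrac32c(\bO')\Big].
\end{equation}
The negative term is available because a slot whose optimal item is stored does not have to pay its threshold. The greedy step improves on $f(\Z)$ by at least a third of $f(\bO'\mid\Z)-\frac32c(\bO')$ (Lemma \ref{lem:greedy}). Since $d+2>3$, this is enough.

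\paragraph{Comparison to previous work}
\citet{ene22} and \citet{spaeh23} give each accepted item a whole unit of budget. Its surplus over the threshold then pays for the possibility that it belongs in another part, but the thresholds move in large steps when budgets are small. Our random offsets are in the spirit of the rounding of \citet{chan17}. The split of the optimum into stored and discarded items follows \citet{alaluf22} and \citet{hmy26}, and Lemma \ref{lem:greedy} adds costs to the greedy analysis of \citet{ohsaka15}. What is new is that these steps fit together with no loss against $\rs$.

\subsection{Non-Monotone}

Inequality \eqref{eq:main} does not use monotonicity, so only the final step has to change.

\begin{thm}\label{thm:gen}
Run the pass of Algorithm \ref{alg:main} and return the best feasible allocation of the stored items. With a suitable $L=O(1/\epsilon)$, this is a $(\rs-\epsilon)$-approximation for every non-negative $k$-submodular function and all budgets. The same holds for every non-negative submodular function under a partition matroid.
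\end{thm}

\section{\label{sec:hard}Hardness}

\begin{thm}\label{thm:hard}
Fix $\epsilon>0$ and $n\ge1$. For monotone $k$-submodular maximization with all budgets equal to $n$ and $k$ unbounded, the ratio $\rs+\epsilon$ is not achieved by
\begin{enumerate}
\item any randomized single-pass algorithm with $r\cdot\mathrm{polylog}(m)$ bits of memory, where $m$ is the number of possible items, or
\item any randomized online algorithm with free disposal.
\end{enumerate}
This holds for weighted coverage functions under a partition matroid, even if the algorithm has unlimited computation and knows the function on all possible items.
\end{thm}

\paragraph{Intuition}
Let $\ell$ be a large integer, $\lambda=1+1/\ell$ and $D=\lfloor d\ell\rfloor$. A \emph{walk} starts at level $0$. At each step it moves up by one with probability $1/(1+\lambda)$, and otherwise down by one. It tends to $-\infty$ almost surely, and its highest level $Y$ satisfies $\Pr[Y\ge y]=\lambda^{-y}$ for integers $y\ge0$.

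Each part belongs to a \emph{seller}, which follows a walk and presents items of size proportional to $\lambda^y$ when it reaches a new record $y$. The features to be covered are \emph{buyers}. A buyer also follows a walk, and can be covered only on dates when it makes an \emph{offer}. The optimum matches the last records of the sellers to the last offers of the buyers. An algorithm cannot recognize the items that do this. Almost every other item covers buyers whose future steps are the same as its seller's.

To bound the value of those other items, we give each buyer a price $\mu$ and use
\begin{equation}\label{eq:phi}
1-e^{-z}\le\phi(\mu)+\min\{\mu,1\}\,z\qquad(z\ge0),
\end{equation}
where $\phi(\mu)=1-\mu+\mu\ln\mu$ on $[0,1]$ and $\phi(\mu)=0$ for $\mu>1$. The linear term is charged to the sellers. A streaming algorithm can choose among a seller's records in hindsight, so we want all of them to carry the same charge, on every future path. Algorithm \ref{alg:buyer} achieves this.

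\begin{algorithm}
Make offer $0$ at level $0$. After making offer $j$, at level $-j$, measure heights from level $-j-1$ and start a \emph{trial}:

\quad wait until the walk has height $0$; let $h\ge1$ be the greatest height in this trial

\quad \textbf{if} $h>D$: make no more offers

\quad \textbf{else} draw $\theta\in\{0,\dots,h\}$ with
$\displaystyle\Pr[\theta>x]=\frac{\lambda^h-\lambda^x}{\lambda^{D+1}-\lambda^x}$ for $0\le x\le h$

\qquad \textbf{if} $\theta=0$: make offer $j+1$

\qquad \textbf{else}: wait, possibly forever, until the walk has height $\theta$, and start a new trial
\caption{\label{alg:buyer}The offers of a buyer.}
\end{algorithm}

Let $J$ be the index of the last offer, and let $Y_j$ be the highest level of the walk from offer $j$ on. The buyer's price is
\[
\mu=\max\{\lambda^{-J},\lambda^{Y_J-D}\},
\]
with $\mu=0$ if $J=\infty$.

\begin{lem}\label{lem:identity}
Fix the history up to offer $j$ and any future path of the walk that tends to $-\infty$. Over the remaining draws of $\theta$, we have $\E[\mu]=\lambda^{Y_j-D}$.
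\end{lem}

\paragraph{Analysis}
By Lemma \ref{lem:identity}, the charge of an item depends on its seller's walk only through the overall maximum. Per unit of the optimum, the buyers then contribute $\E\phi(\mu)$ and the sellers $\lambda^{-D}\E\lambda^{-J}$. The same lemma determines the laws of $J$ and $\mu$, and the sum tends to $\rs$ as $\ell\to\infty$ (Lemma \ref{lem:limit}).

\paragraph{Comparison to previous work}
The architecture is due to \citet{hmm26}: sellers with martingale prices, buyers who wait, keys that are revealed late, wrong items that copy the seller's walk, and a linear charging argument. Our contribution is Algorithm \ref{alg:buyer} with its price, which closes the gap. We give our own complete implementation. It also uses the shrinking coverage construction of \citet{feldman23}, nearly orthogonal directions as in \citet{fischer02} and \citet{goel12}, and the random deletions of \citet{goel12}.

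\section*{Conclusion}

The optimal single-pass streaming ratio for $k$-submodular maximization with individual budgets is $\rs$, for monotone and general objectives alike. \textbf{Limitations:} Our algorithm is randomized, is slower than that of \citet{spaeh23}, and is not online. Online, $\rs$ is now known to be optimal for monotone objectives as the budgets grow, but for unit budgets the ratio remains between $1/4$ and $\rs$. We do not know how to reach $\rs$ in polynomial time for non-monotone objectives. The hardness result needs many parts and says nothing about fixed $k$.

\begin{thebibliography}{99}\small
\bibitem[Alaluf et~al.(2022)]{alaluf22} N.~Alaluf, A.~Ene, M.~Feldman, H.~L. Nguyen, and A.~Suh. An optimal streaming algorithm for submodular maximization with a cardinality constraint. \emph{Math. Oper. Res.}, 2022. arXiv:1911.12959.
\bibitem[Buchbinder et~al.(2019)]{buchbinder19} N.~Buchbinder, M.~Feldman, and R.~Schwartz. Online submodular maximization with preemption. \emph{ACM Trans. Algorithms}, 15(3), 2019.
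\bibitem[Chan et~al.(2017)]{chan17} T-H.~H. Chan, Z.~Huang, S.~H.-C. Jiang, N.~Kang, and Z.~G. Tang. Online submodular maximization with free disposal: Randomization beats 1/4 for partition matroids. In \emph{SODA}, 2017. arXiv:1610.07770.
\bibitem[Ene and Nguyen(2022)]{ene22} A.~Ene and H.~L. Nguyen. Streaming algorithm for monotone $k$-submodular maximization with cardinality constraints. In \emph{ICML}, 2022.
\bibitem[Feldman et~al.(2022)]{feldman22} M.~Feldman, P.~Liu, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen. Streaming submodular maximization under matroid constraints. In \emph{ICALP}, 2022. arXiv:2107.07183.
\bibitem[Feldman et~al.(2023)]{feldman23} M.~Feldman, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen. The one-way communication complexity of submodular maximization with applications to streaming and robustness. \emph{J. ACM}, 2023.
\bibitem[Fischer et~al.(2002)]{fischer02} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and A.~Samorodnitsky. Monotonicity testing over general poset domains. In \emph{STOC}, 2002.
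\bibitem[Goel et~al.(2012)]{goel12} A.~Goel, M.~Kapralov, and S.~Khanna. On the communication and streaming complexity of maximum bipartite matching. In \emph{SODA}, 2012.
\bibitem[Hajiaghayi et~al.(2026a)]{hmm26} M.~Hajiaghayi, D.~Mittal, and M.~Monemizadeh. Near-optimal streaming submodular maximization over matroids. arXiv:2612.11684, 2026. Also listed as \emph{Optimal streaming submodular maximization over matroids and knapsacks}. All our comparisons are with the version dated December 8, 2026.
\bibitem[Hajiaghayi et~al.(2026b)]{hmy26} M.~Hajiaghayi, M.~Monemizadeh, and X.~Yang. The complexity of submodular matching in one-pass streams. arXiv:2611.35129, 2026.
\bibitem[Levin and Wajc(2021)]{levin21} R.~Levin and D.~Wajc. Streaming submodular matching meets the primal-dual method. In \emph{SODA}, 2021.
\bibitem[Ohsaka and Yoshida(2015)]{ohsaka15} N.~Ohsaka and Y.~Yoshida. Monotone $k$-submodular function maximization with size constraints. In \emph{NIPS}, 2015.
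\bibitem[Spaeh et~al.(2023)]{spaeh23} F.~Spaeh, A.~Ene, and H.~L. Nguyen. Online and streaming algorithms for constrained $k$-submodular maximization. arXiv:2305.16013, 2023. Also in \emph{AAAI}, 2025.
\bibitem[Ward and \v{Z}ivn\'y(2016)]{ward16} J.~Ward and S.~\v{Z}ivn\'y. Maximizing $k$-submodular functions and beyond. \emph{ACM Trans. Algorithms}, 12(4), 2016.
\end{thebibliography}

\appendix
\section{\label{app}Omitted Analyses}

\subsection{Notation}

Fix an optimal allocation $\bO$ and place its pairs in distinct slots of their parts. Let $\bO_1$ consist of the pairs of $\bO$ whose items are stored at the end of the pass, and let $I$ be the set of their slots.

Let $\T$ contain $(t,a(s))$ for every item $t$ ever accepted by a slot $s$ with a number congruent to $U_s$, including evicted items. Each item is accepted at most once, so $\T$ is an allocation. It contains $\Z$ and every $\bS^{(t)}$. Let $\bO'$ consist of the pairs of $\bO_1$ whose items are not in $\supp(\T)$.

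For an accepted item $t$, we write $\hat w_t$ for its estimate in the slot that accepted it. Unless stated otherwise, $W_s$ is the final value. Let $W=\sum_sW_s$.

\subsection{Monotone $k$-Submodular Maximization}

\subsubsection{Analysis}

Only Lemma \ref{lem:greedy} uses monotonicity.

We first fix the estimates. We always have $v\le\OPT$. By orthant submodularity, every feasible allocation of the items seen so far has value in $[0,(r+1)v]$. Let $\hat w_{t,s}$ be the average of $O(r^4L^4\log(rLt))$ samples with fresh offsets. By Hoeffding's inequality, its error exceeds $\delta^2v/r$ with probability at most $\delta/(2rt^2)$. Thus, with probability at least $1-\delta$, no error is that large.

We fix such a run of the pass, and take all expectations over the final offsets $U$. If $s$ accepted $t$, then $\hat w_t>\delta v/r$ at that time, and so $|w_{t,s}-\hat w_t|\le\delta\hat w_t$.

\begin{lem}\label{lem:values}
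We have
\[
\E f(\T)\le f(\emptyset)+(1+\delta)W,\qquad
\E c_s\ge(1-\delta)\big(1-(1+d\delta)^{-L}\big)W_s .
\]
Moreover, the estimates $\hat w_t$ of the evicted items sum to at most $\delta W$.
\end{lem}

\begin{proof}
Suppose that $s$ accepted $t$. The event $t\in\supp(\T)$ has probability $\delta$ and depends only on $U_s$, so it is independent of $\bS^{(t-1)}_{-s}$. The pairs of $\T$ that precede $t$ include $\bS^{(t-1)}_{-s}$. If we build $\T$ in order of arrival, $t$ therefore contributes at most $\delta w_{t,s}$ in expectation. Summing over $t$ gives the first bound.

Each acceptance multiplies $W_s$ by at least $1+d\delta$. Hence all but the last $j$ items of $s$ contribute at most $(1+d\delta)^{-j}W_s$ to $W_s$. Since $(1+d\delta)^L\ge2$, this is at most $\delta^2W_s$ for $j=K$. Dividing by $\delta$ gives the last claim.

Now let $t$ be one of the last $L$ items of $s$. It is in $\bS$ with probability $\delta$, independently of $\bS^{(t-1)}_{-s}$. In that case the pairs of $\Z$ that precede $t$ lie in $\bS^{(t-1)}_{-s}$, so $c_s\ge\Delta_{t,a(s)}f(\bS^{(t-1)}_{-s})$. Summing $\delta w_{t,s}$ over these items and taking $j=L$ above gives the second bound.
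\end{proof}

Let $\bO\diamond\T$ consist of $\T$ and the pairs of $\bO$ whose items are not in $\supp(\T)$. As $\T$ is sparse, this allocation is almost as good as $\bO$.

\begin{lem}\label{lem:sparse}
$\E f(\bO\diamond\T)\ge(1-3\delta)\OPT$.
\end{lem}

\begin{proof}
For $i\in\mathbb Z_L$, let $\T_i$ be obtained by adding $i$ to all offsets. These allocations have disjoint supports, and each is distributed as $\T$. Let $\C_i$ be the pairs of $\bO$ whose items $\T_i$ puts in a different part. Let $\A_i$ be the pairs of $\T_i$ whose items are outside $\supp(\bO)$. Applying $k$-submodularity to $\bO\diamond\T_i$ and $\bO$, and then orthant submodularity, gives
\begin{align*}
f(\bO\diamond\T_i)+f(\bO)&\ge f(\bO\setminus\C_i)+f((\bO\setminus\C_i)\cup\A_i)\\
&\ge2f(\bO\setminus\C_i)+f(\A_i\mid\bO).
\end{align*}
On the subsets of the allocation $\bO\cup\bigcup_i\A_i$, the function $f$ is non-negative and submodular. By disjointness,
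\begin{align*}
\sum_i\big(f(\bO)-f(\bO\setminus\C_i)\big)&\le f(\bO)-f\big(\bO\setminus\textstyle\bigcup_i\C_i\big)\le f(\bO),\\
\sum_if(\A_i\mid\bO)&\ge f\big(\textstyle\bigcup_i\A_i\mid\bO\big)\ge-f(\bO).
\end{align*}
Hence $\sum_if(\bO\diamond\T_i)\ge(L-3)f(\bO)$.
\end{proof}

\begin{lem}\label{lem:opt}
Inequality \eqref{eq:main} holds, with an absolute constant in the $O(\delta)$ term.
\end{lem}

\begin{proof}
By orthant submodularity and $\Z\subseteq\T$,
\[
f(\bO\diamond\T)\le f(\T)+f(\bO'\mid\Z)+\sum_{(t,a)\in\bO\setminus\bO_1}G_t,
\]
where $G_t=\Delta_{t,a}f(\T)$ if $t\notin\supp(\T)$, and $G_t=0$ otherwise.

Consider $(t,a)\in\bO\setminus\bO_1$ and let $s\notin I$ be its slot. Set $\hat w_t=0$ if $t$ was never accepted. Either $s$ was not eligible for $t$, or $\hat w_{t,s}\le\hat w_t$. In both cases,
\[
w_{t,s}\le dW_s+2\delta\OPT/r+\hat w_t .
\]
We bound $\E G_t$ in three cases.
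\begin{itemize}
\item If $t$ was never accepted, then $\E G_t\le w_{t,s}$, because $\bS^{(t-1)}_{-s}\subseteq\T$.
\item Suppose that $t$ was evicted from a slot $s'$ with $a(s')=a$. The event $t\notin\supp(\T)$ is independent of $\bS^{(t-1)}_{-s'}$, so $\E G_t\le(1-\delta)w_{t,s'}\le\hat w_t$.
\item Suppose that $t$ was evicted from a slot $s'$ with $a(s')\ne a$. Let $\T^-$ be $\T$ without item $t$. By pairwise monotonicity,
\[
G_t\le\Delta_{t,a}f(\T^-)+1_{[t\in\supp(\T)]}\,\Delta_{t,a(s')}f(\T^-).
\]
Since $\bS^{(t-1)}\subseteq\T^-$, the same independence gives $\E G_t\le w_{t,s}+\delta w_{t,s'}\le w_{t,s}+\hat w_t$.
\end{itemize}
In every case $\E G_t\le dW_s+2\delta\OPT/r+2\hat w_t$. Combining this with Lemmas \ref{lem:values} and \ref{lem:sparse},
\[
(1-5\delta)\OPT\le f(\emptyset)+(1+3\delta)W+d\sum_{s\notin I}W_s+\E f(\bO'\mid\Z).
\]
Let $\sigma=1-e^{-d}=(d+1)/(d+2)$. Lemma \ref{lem:values} gives $W_s\le(1+O(\delta))\E c_s/\sigma$. Also $f(\emptyset)+\sum_sc_s=f(\Z)\le\OPT$. Therefore
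\[
(1-O(\delta))\OPT\le\E\Big[\frac{1+d}{\sigma}f(\Z)-\frac d\sigma\sum_{s\in I}c_s+f(\bO'\mid\Z)\Big].
\]
Finally, $(1+d)/\sigma=d+2$, $d/\sigma>1.68$, and $\sum_{s\in I}c_s\ge c(\bO')\ge0$.
\end{proof}

\begin{lem}\label{lem:merge}
Let $\X$ assign items outside $\supp(\Z)$ to distinct slots. Let $\Z'$ be the pairs of $\Z$ whose slots $\X$ does not use. Then $\X\cup\Z'$ is feasible, and
\[
f(\X\cup\Z')\ge f(\Z)+f(\X\mid\Z)-c(\X).
\]
\end{lem}

\begin{proof}
Each slot and each item is used at most once. By orthant submodularity, $f(\Z')\ge f(\emptyset)+c(\Z')=f(\Z)-c(\X)$ and $f(\X\mid\Z')\ge f(\X\mid\Z)$.
\end{proof}

\begin{lem}\label{lem:greedy}
If $f$ is monotone, then $G=f(\M\mid\Z)-c(\M)$ satisfies $G\ge0$ and
\[
3G\ge f(\bO'\mid\Z)-\tfrac32c(\bO').
\]
\end{lem}

\begin{proof}
Let $\gamma_i>0$ be the score of the $i$-th greedy step. Then $\sum_i\gamma_i=f(\M\mid\Z)-\frac32c(\M)$, and so $G\ge0$.

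Consider $o=(t,a)\in\bO'$ with slot $s$. If some step takes $t$ or $s$, let $\gamma(o)$ be the score of the first such step and let $\M_o$ be the greedy allocation just before it. Otherwise, let $\gamma(o)=0$ and $\M_o=\M$. The greedy rule gives
\[
\Delta_{t,a}f(\Z\cup\M_o)\le\gamma(o)+\tfrac32c_s.
\]
Each step is charged by at most two pairs, so $\sum_o\gamma(o)\le2\sum_i\gamma_i$.

We now transform $\Z\cup\M$ into an allocation containing $\Z\cup\bO'$. First, add the pairs of $\bO'$ whose items are not in $\supp(\M)$. Then move the other items of $\bO'$ to their parts in $\bO'$, in the reverse of the order in which the greedy step took them. When $o=(t,a)$ is handled, the rest of the allocation contains $\Z\cup\M_o$. By monotonicity and orthant submodularity, the value grows by at most $\Delta_{t,a}f(\Z\cup\M_o)$. Using monotonicity once more,
\[
f(\bO'\mid\Z)\le f(\M\mid\Z)+2\sum_i\gamma_i+\tfrac32c(\bO')=3G+\tfrac32c(\bO').\qedhere
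\]
\end{proof}

\subsubsection{Setting the Parameters}

\begin{proof}[Proof (Theorem \ref{thm:mon})]
By Lemma \ref{lem:merge}, the output is feasible and has value at least $f(\Z)+G$. Lemmas \ref{lem:opt} and \ref{lem:greedy} give
\[
(1-O(\delta))\OPT\le\E[(d+2)f(\Z)+3G]\le(d+2)\,\E[f(\Z)+G].
\]
Inaccurate estimates occur with probability at most $\delta$, and $f$ is non-negative. Hence the ratio is $\rs-O(\delta)$, and some $L=O(1/\epsilon)$ suffices. The queues hold at most $rK$ items. Item $t$ takes $\mathrm{poly}(r/\epsilon)\log(t+1)$ evaluations, and the final step takes $\mathrm{poly}(r/\epsilon)$.
\end{proof}

\subsection{Non-Monotone $k$-Submodular Maximization}

\begin{proof}[Proof (Theorem \ref{thm:gen})]
Define $\Z$ and the costs as before, now only for the analysis. Let $G=\max\{0,f(\bO'\mid\Z)-c(\bO')\}$. By Lemma \ref{lem:merge} with $\X=\emptyset$ or $\X=\bO'$, some feasible allocation of stored items has value at least $f(\Z)+G$. The right side of \eqref{eq:main} is at most $(d+2)\E[f(\Z)+G]$, and we conclude as above.

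For a partition matroid, use the objective \eqref{eq:embed}. An item has zero gain outside its own part, so it is never accepted elsewhere, and we may assume that $\bO$ does not put it elsewhere. Then $\C_i=\emptyset$ in Lemma \ref{lem:sparse}, and the third case in Lemma \ref{lem:opt} does not occur. These were the only steps that needed more than orthant submodularity.
\end{proof}

\subsection{Hardness}

\subsubsection{The Buyer}

\begin{proof}[Proof (Lemma \ref{lem:identity})]
Number the trials from the one that starts at offer $j$. If there is an $i$-th trial, let $Z_i=\lambda^y$, where $y$ is the highest level of the walk from the start of that trial on. Otherwise, let $Z_i=\lambda^D\mu$. Since the path is fixed, these variables are bounded. We show that they form a martingale with respect to the draws of $\theta$.

Consider a trial that follows offer $j'$. Measure heights from level $-j'-1$, and rescale the $Z_i$ accordingly. Let $h$ be the greatest height in the trial and $h'\ge0$ the greatest height from its end on, so that $Z_i=\lambda^{\max\{h,h'\}}$. Between offer $j'$ and the start of this trial, the height was at most $D$. If offer $j'$ turns out to be the last, then $\lambda^D\mu$ corresponds to the larger of $D+1$ and the greatest height from offer $j'$ on.
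\begin{itemize}
\item If $h>D$, the offer is the last and $Z_{i+1}=\lambda^{\max\{h,h'\}}=Z_i$.
\item If $h\le D$ and $\theta>h'$, the buyer waits forever and $Z_{i+1}=\lambda^{D+1}$.
\item If $h\le D$ and $\theta\le h'$, the next trial starts when the walk first has height $\theta$, which is at once if $\theta=0$. Hence $Z_{i+1}=\lambda^{h'}$.
\end{itemize}
Suppose that $h\le D$. If $h'\ge h$, only the last case can occur, and $Z_{i+1}=Z_i$. If $h'<h$, the expectation of $Z_{i+1}$ is
\[
\lambda^{h'}+\Pr[\theta>h']\,(\lambda^{D+1}-\lambda^{h'})=\lambda^h=Z_i .
\]
This proves the martingale property.

If there are infinitely many trials, then $J=\infty$ and $Z_i\to0$, because the walk tends to $-\infty$. Thus $Z_i\to\lambda^D\mu$ in all cases, and $\E[\lambda^D\mu]=Z_1=\lambda^{Y_j}$.
\end{proof}

\begin{lem}\label{lem:limit}
As $\ell\to\infty$, we have $\E\phi(\mu)+\lambda^{-D}\E\lambda^{-J}\to\rs$.
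\end{lem}

\begin{proof}
The process starts afresh at each offer, so $\Pr[J\ge j]=\pi^j$ for some $\pi<1$. Between offers $i$ and $i+1$, the walk stays below level $D-i$. It follows that $\mu\le\lambda^{-j}$ if and only if $J\ge j$ and $Y_j\le D-j$. With $\sigma_\ell=1-\lambda^{-D-1}$, this gives
\[
\Pr[\mu\le\lambda^{-j}]=\sigma_\ell\,\pi^j\qquad(j\ge0).
\]
In particular, $\mu\le1$ if and only if $Y_0\le D$, and conditioned on this event $\mu$ is distributed as $\lambda^{-J}$. Lemma \ref{lem:identity} with $j=0$ now gives
\[
\sigma_\ell\,\E\lambda^{-J}=\sum_{y=0}^D\Pr[Y_0=y]\,\lambda^{y-D}=(D+1)(1-\lambda^{-1})\lambda^{-D}.
\]
Hence $\E\lambda^{-J}\to d/(e^d-1)=d/(1+d)$. Since $\E\lambda^{-J}=(1-\pi)/(1-\pi/\lambda)$, we obtain $\ell(1-\pi)\to d$. Thus $J/\ell$ converges in distribution to an exponential variable of rate $d$, and
\[
\E\phi(\mu)=\sigma_\ell\,\E\phi(\lambda^{-J})\to(1-e^{-d})\int_0^\infty de^{-dz}(1-e^{-z}-ze^{-z})\,\mathrm dz=\frac{1-e^{-d}}{(1+d)^2}.
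\]
Using $1-e^{-d}=(1+d)e^{-d}$, the total tends to $\frac{e^{-d}}{1+d}+\frac{de^{-d}}{1+d}=e^{-d}=\rs$.
\end{proof}

\subsubsection{The Instance}

We use integers $\ell,\Lambda,H,R,B$ and a number $\eta\in(0,1)$ with $(1-\eta)^R\le\eta$. They are constants, chosen at the end. A further integer $N$ tends to infinity, and $o(1)$ refers to this limit.

\paragraph{Dates}
The dates are $1,\dots,T$, where $T=B+H-1$. Sellers and buyers are born at dates $b\in[B]$, at level $0$. They take step $\tau$ between dates $\tau$ and $\tau+1$. Each has a \emph{closing date} among the first $H$ dates of its life:
\begin{itemize}
\item For a seller, let $y$ be the smaller of $\Lambda$ and its highest level on these dates. It closes on the first date at which it has level $y$. Its \emph{weight} is $w=\lambda^y$, and we let $\alpha=\E w\ge1$.
\item A buyer closes at its last offer on these dates. Let $J_H$ be the index of this offer, and let $\beta=\lambda^{-D}\E\lambda^{-J_H}$.
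\end{itemize}
A date $\tau$ is \emph{active} if $H\le\tau\le B$. At an active date, each age $0,\dots,H-1$ corresponds to exactly one birth date.

\paragraph{Keys and names}
Each date $\tau$ has $R$ \emph{rounds} $\nu=(\tau,i)$, ordered lexicographically. A \emph{key sequence} $g$ gives every round a key $g_\nu\in\{\pm1\}^N$. We write $g_\tau$ for $g_{(\tau,R)}$.

Let $q=2\ell+1$. A \emph{name} is a tuple $x=(x_1,\dots,x_T)$ with $x_\tau\in\mathbb Z_{qN}^N$, and $\N$ is the set of names. Under $g$, the name $x$ has the \emph{labels}
\[
\xi_\tau=\big\lfloor(\langle x_\tau,g_\tau\rangle\bmod qN)/N\big\rfloor\in\{0,\dots,q-1\}.
\]
Its step $\tau$ is up if and only if $\xi_\tau<\ell$. A uniformly random name has independent uniform labels, so it performs a walk.

Adding $g_\tau$ to $x_\tau$ increases the label $\xi_\tau$ by one modulo $q$. For each name $x$ whose labels are all zero, we call the set
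\[
\big\{(x_\tau+\xi_\tau g_\tau)_{\tau}:\xi\in\{0,\dots,q-1\}^T\big\}
\]
a \emph{$g$-class}. The $g$-classes partition $\N$, and each contains exactly one name with each label sequence.

\paragraph{Features}
A feature is a tuple $(b',x',u,\omega,\chi)$ with a birth date $b'\in[B]$ and the following independent coordinates:
\begin{itemize}
\item a uniform name $x'$ and a uniform number $u\in[0,1)$;
\item a uniform coin $\omega_{\tau,\zeta}\in[0,1)$ for every date $\tau$ and key $\zeta$;
\item a bit $\chi_{\nu,\zeta}$, equal to $1$ with probability $\eta$, for every round $\nu$ and key $\zeta$.
\end{itemize}
Each birth date carries measure $1$, and $|F|$ denotes the measure of a set $F$ of features. Under $g$, a feature is a buyer born at $b'$ that takes the steps of $x'$. If a trial ends with step $\tau$, the buyer draws $\theta$ with the coin $\omega_{\tau,g_\tau}$.

\paragraph{Parts and items}
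A seller is a pair $(b,x)\in[B]\times\N$, and under $g$ it takes the steps of $x$. There is one part $(b,x,i)$ for each seller and each $i\in[R]$. Thus $k=B|\N|R$ and $r=nk$.

Fix an active date $\tau$. Consider all triples $(b,\xi,p)$ such that $p\in[n]$ and a seller born at $b$ with labels $\xi$ closes at $\tau$. Give each triple an interval of length $q^{-T}w/(n\alpha)$, where $w$ is that seller's weight. The lengths sum to $1$, so we can choose the intervals to partition $[0,1)$.

There is an item $e=(g,\tau,i,b,x,p)$ for every key sequence $g$, active date $\tau$, $i\in[R]$, $p\in[n]$, and seller $(b,x)$ that closes at $\tau$ under $g$. It belongs to round $(\tau,i)$ and part $(b,x,i)$. It covers the set $F(e)$ of features such that
\begin{enumerate}
\item $x'$ is in the $g$-class of $x$, and the feature closes at $\tau$ under $g$;
\item $u$ lies in the interval of $(b,\xi,p)$ for date $\tau$, where $\xi$ is the label sequence of $x$ under $g$;
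\item $\chi_{\nu,g_\nu}=0$ for all rounds $\nu=(\tau,i')$ with $i'<i$;
\item $\chi_{\nu,g_\nu}=1$ for $\nu=(\tau,i)$.
\end{enumerate}
Because $\tau$ is active, the features satisfying the first condition have measure $q^T/|\N|$. With $\eta_i=\eta(1-\eta)^{i-1}$, we obtain
\begin{equation}\label{eq:size}
|F(e)|=\frac{\eta_i\,w}{n\alpha|\N|}\le\frac{\lambda^\Lambda}{|\N|}.
\end{equation}
The objective is \eqref{eq:embed}, where $f_0$ is the measure of the covered features. It is a fixed weighted coverage function, so querying it reveals nothing about the stream. The number $m$ of items satisfies $\log m=O(N\log N)$.

\paragraph{The stream}
Draw a uniform key sequence $\kappa$, the \emph{true} one. In round $\nu$, consider the items of that round whose sequence $g$ agrees with $\kappa$ on all earlier rounds. Delete each of them independently with probability $\eta$, and present the rest. The stream up to the end of round $\nu$ is independent of the keys $\kappa_{\nu'}$ with $\nu'\ge\nu$.

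\subsubsection{Analysis}

\begin{lem}\label{lem:hard-opt}
$\E\,\OPT\ge(1-\eta)^2(B-H+1)$.
\end{lem}

\begin{proof}
Take the items with $g=\kappa$. Each seller has one closing date, so each part has at most $n$ of them. Their sets are disjoint. They cover every feature that closes at an active date $\tau$ and has $\chi_{\nu,\kappa_\nu}=1$ in some round $\nu$ of that date. These features have measure $(B-H+1)(1-(1-\eta)^R)$, and each item arrives with probability $1-\eta$.
\end{proof}

Call an item of round $\nu$ \emph{lucky} if $|\langle g_{\nu'},\kappa_{\nu'}\rangle|>N^{3/4}$ for some $\nu'\ge\nu$. Call a name $x$ \emph{unsafe} if, for some $\tau$, the number $\langle x_\tau,\kappa_\tau\rangle$ is within $qN^{3/4}$ of a multiple of $N$. An item is \emph{ordinary} if it is not lucky and its seller's name is not unsafe.

\begin{lem}\label{lem:lucky}
Consider a deterministic algorithm of either kind in Theorem \ref{thm:hard}. The items in its output that are not ordinary contribute $o(1)$ to its expected value.
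\end{lem}

\begin{proof}
Unsafe names form an $O(N^{-1/4})$ fraction of $\N$. By \eqref{eq:size}, their parts contribute $o(1)$ to any feasible allocation.

For each round $\nu$, we define a set $C_\nu$ that contains all output items of that round and is independent of the keys from $\nu$ on. For an online algorithm, take the items of round $\nu$ that it holds at the end of the round. Then $|C_\nu|\le r$.

For a streaming algorithm, fix the keys before $\nu$ and consider the memory state at the end of the round. Let $C_\nu$ be the items of round $\nu$ that arrive under every deletion pattern leading to this state. If the algorithm output another item of this round, it would output the same item on some stream where that item never arrived. A state with set $C_\nu$ has probability at most $(1-\eta)^{|C_\nu|}\le e^{-\eta|C_\nu|}$. Hence $\eta\,\E|C_\nu|$ is at most the entropy of the state, which is at most the number of memory bits.

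In both cases, $\E|C_\nu|\le|\N|\cdot\mathrm{poly}(N)$. By Hoeffding's inequality, each item of $C_\nu$ is lucky with probability at most $2TRe^{-\sqrt N/2}$. By \eqref{eq:size}, the lucky items contribute at most $\mathrm{poly}(N)e^{-\sqrt N/2}=o(1)$.
\end{proof}

\begin{lem}\label{lem:ordinary}
Fix $\kappa$. Every feasible allocation of ordinary items from the stream has value at most
\[
B\cdot\E\phi(\mu)+\frac{B}{(1-\eta)\alpha}\,\E\min\{\lambda^\Lambda,\beta\lambda^Y\},
\]
where $Y$ is the highest level of a walk.
\end{lem}

\begin{proof}
For the analysis only, continue all walks after step $T$ with one common random sequence of steps, and give each feature fresh coins for these steps. Fix a continuation that tends to $-\infty$. Under $\kappa$, each feature now has a price $\mu$, which does not depend on $\chi$. Let $\bar\mu=\min\{\mu,1\}$. Let $S$ be the set of items that the allocation puts in their own parts.

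\emph{Linearizing the coverage.}
Let $F^\circ(e)$ be the set defined by the first three conditions on $F(e)$. For an item $e\in S$ of round $\nu$, the third condition involves only bits at true keys. The fourth involves the bit $\chi_{\nu,g_\nu}$, and $g_\nu\ne\kappa_\nu$ because $e$ is not lucky.

Fix all coordinates of a feature except its bits at keys that are not the true ones. This determines $\mu$ and the number $z$ of items $e\in S$ whose set $F^\circ(e)$ contains the feature. The feature is covered only if one of at most $z$ independent bits equals $1$. By \eqref{eq:phi} and $\ln\frac1{1-\eta}\le\frac\eta{1-\eta}$, this has probability at most
\[
1-(1-\eta)^z\le\phi(\mu)+\frac{\eta}{1-\eta}\,\bar\mu z.
\]
Since $\int_{F(e)}\bar\mu=\eta\int_{F^\circ(e)}\bar\mu$, integrating over the features gives
\begin{equation}\label{eq:linear}
f_0(S)\le\int\phi(\mu)+\frac1{1-\eta}\sum_{e\in S}\int_{F(e)}\bar\mu .
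\end{equation}

\emph{The charge of one item.}
Let $e=(g,\tau,i,b,x,p)\in S$. Its keys agree with $\kappa$ before round $(\tau,i)$, so all steps and coins before date $\tau$ are the same under $g$ and $\kappa$. Thus, under $\kappa$, the seller is at a record level at date $\tau$, namely $\log_\lambda w$. Also, every feature of $F(e)$ makes an offer at date $\tau$. Because $\tau$ is active, the index $j$ of this offer is distributed on $F(e)$ as $J_H$.

Let $x'$ be in the $g$-class of $x$, and let $\tau'\ge\tau$. The difference $x'_{\tau'}-x_{\tau'}$ is $g_{\tau'}$ times an integer of absolute value less than $q$. Since $e$ is ordinary, $x'$ and $x$ have the same label at $\tau'$ under $\kappa$. So, from date $\tau$ on, every feature of $F(e)$ takes the same steps as the seller.

The true coins $\omega_{\tau',\kappa_{\tau'}}$ with $\tau'\ge\tau$ play no role in the definition of $F(e)$, because $g_{\tau'}\ne\kappa_{\tau'}$. They are therefore still uniform on $F(e)$, and Lemma \ref{lem:identity} applies. Let $Y(b,x)$ be the highest level of the seller's true walk. This walk rises by $Y(b,x)-\log_\lambda w$ above its level at date $\tau$, so the features with index $j$ have average price $\lambda^{Y(b,x)-j-D}/w$. Averaging over $j$, and using $\bar\mu\le1$, $w\le\lambda^\Lambda$ and \eqref{eq:size}, we get
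\[
\int_{F(e)}\bar\mu\le\frac{\eta_i}{n\alpha|\N|}\min\{\lambda^\Lambda,\beta\lambda^{Y(b,x)}\}.
\]

\emph{Summing the charges.}
This bound depends only on the part $(b,x,i)$. Each part holds at most $n$ items, and $\sum_i\eta_i\le1$. Substituting into \eqref{eq:linear} and averaging over the continuation gives the claim.
\end{proof}

\subsubsection{Setting the Parameters}

\begin{proof}[Proof (Theorem \ref{thm:hard})]
Let $\beta_\infty=\lambda^{-D}\E\lambda^{-J}\le\beta$, and choose an integer $\Lambda_0\ge0$ with $\lambda^{-\Lambda_0}\le\beta_\infty$. Both depend only on $\ell$. For every integer $y\ge0$, we have $\E\lambda^{\min\{Y,y\}}=1+y(1-\lambda^{-1})$. Hence
\[
\E\min\{\lambda^\Lambda,\beta\lambda^Y\}\le\beta\big(1+(\Lambda+\Lambda_0)(1-\lambda^{-1})\big).
\]
As $H\to\infty$, we have $\beta\to\beta_\infty$ and $\alpha\to1+\Lambda(1-\lambda^{-1})$.

We choose $\ell$ large, then $\Lambda$, and then $H$. By Lemma \ref{lem:limit}, we can ensure that
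\[
\E\phi(\mu)+\frac1\alpha\,\E\min\{\lambda^\Lambda,\beta\lambda^Y\}\le\rs+\frac\epsilon4 .
\]
Next we choose $\eta$ small, $R$ with $(1-\eta)^R\le\eta$, and $B$ much larger than $H$. By Lemmas \ref{lem:hard-opt}, \ref{lem:lucky} and \ref{lem:ordinary}, for all large $N$ every deterministic algorithm of either kind has expected value at most $(\rs+\epsilon/2)\,\E\,\OPT$ on the random stream.

A randomized algorithm is a distribution over deterministic ones, so it satisfies the same bound. On some fixed stream, its expected value is therefore less than $(\rs+\epsilon)\OPT$.
\end{proof}

\end{document}
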